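# Treatment Effect Heterogeneity and Importance Measures under Unmeasured Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of multivariate exposures ask which covariates modify the effect of exposure, and they usually answer under the assumption of no unmeasured confounding. We show that the question can be answered without that assumption and without instruments or proxies. We allow the confounding bias to be an arbitrary function of the exposure and an $r$-dimensional propensity index, and we allow the effect to be an arbitrary function with covariate interactions of order at most $k$. The average effect is then unidentified. Nevertheless, for every index satisfying a rank condition, the heterogeneity at each exposure level is identified up to at most $\binom{r+k}{k}-1$ real parameters, and this bound is sharp. For a generic smooth index, differentiable heterogeneity is point identified whenever $r$ and $k$ are smaller than the number of covariates. Under the rank condition the problem is also well posed. With $q$ exposures, Hölder smoothness $\alpha$ and a known design, the minimax risk has exact order $n^{-2\alpha/(2\alpha+k+q)}+(1+n\lambda^2)^{-2\alpha/(2\alpha+q)}$, where $\lambda$ is a strength of identification determined by the index. The first term is the risk without confounding, and it remains attainable when the design is estimated accurately enough and $\lambda>0$.

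## 1. Introduction

Regulators need to know which communities are most harmed by a mixture of pollutants. This is a question about how the effect of a multivariate, continuous exposure varies with covariates. For binary treatments, such variation can be summarized by the variance of the conditional effect (Levy et al., 2021) and by importance measures derived from it (Hines et al., 2022). Shin et al. (2024) extended these summaries to multivariate exposures, modeled the heterogeneity as additive in the covariates, and found that the effect of air pollution on mortality depends on race, socioeconomic status and age. Their analysis assumes unconfoundedness, as does the minimax theory for conditional effects of Kennedy et al. (2024). They name unmeasured confounding and nonadditive heterogeneity as directions for further work.

Confounding can create heterogeneity where there is none. Two communities with the same observed pollution but different expected pollution must differ in unmeasured ways, so the bias of a regression contrast generally varies with the covariates. Sensitivity analyses for multiple exposures bound the bias through factor models or limits on its size (Zheng et al., 2021; Huang et al., 2026). Point identification can be restored by auxiliary variables or null treatments (Miao et al., 2023), and Cai et al. (2025) characterize identifiability in terms of general model classes.

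The closest work concerns selection and control function models, in which the bias is a function of a propensity score or a first-stage residual. Their nonparametric versions are usually identified through an excluded instrument (Newey et al., 1999; Das et al., 2003; Imbens and Newey, 2009), which D'Haultfœuille et al. (2024) replace by a local irrelevance condition. Following Heckman (1979), another line of work uses nonlinearity of the first stage in place of an instrument (Escanciano et al., 2016; Pan et al., 2024; Kim and Lee, 2025). In these papers the covariates enter the outcome through a linear predictor, and the nonlinear terms that it omits supply the identifying variation. That argument is unavailable when the outcome model is nonparametric, because the model can absorb those terms.

In this paper we treat the case where the baseline outcome, the effect and the bias are all unknown functions, and the index is a vector. Our main finding is that the infinite-dimensional bias can imitate only a finite-dimensional space of effects. We give the sharp bound on this dimension (Theorem 1) and the conditions under which the ambiguity generically disappears (Theorem 2). We then show that all remaining directions are identified with uniform stability (Theorem 3), and we determine the minimax risk at every strength of identification (Theorems 4 and 5). To our knowledge these results are new even for one exposure and additive heterogeneity.

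The underlying functional equation is related to those behind the Darmois–Skitovich theorem (Kagan et al., 1973) and to the abelian relations of web geometry (Pereira and Pirio, 2015). As in the latter subject, we bound a solution space by counting derivatives at one point. We also use the decomposition by commuting projections of Kuo et al. (2010), and the idea from Breiman and Friedman (1985) that compact conditional expectations make additive problems well posed.

## 2. Estimands of Interest

We observe $n$ independent copies of $(Y,X,W)$, with covariates $X\in\mathcal X=[0,1]^p$ and exposures $W\in\mathbb R^q$. Let $Y(w)$ be the potential outcome, and let $\mu(x,w)=\mathbb E(Y\mid X=x,W=w)$. The exposure levels of interest form a set $\mathcal W$, either finite or a cube, containing a reference level $w_0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathcal X,dx)$. Identities in $x$ hold almost everywhere.

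**Assumption 1.**

(i) *Consistency:* $Y=Y(W)$.

(ii) *Positivity:* $X$ has a bounded density, $(X,W)$ has a positive density on $\mathcal X\times\mathcal W$, and $\mu$ is continuous in $w$.

### 2.1 Heterogeneous Effects and Importance Measures

The conditional effect and its heterogeneity are
$$
\tau(x,w)=\mathbb E\{Y(w)-Y(w_0)\mid X=x\},\qquad h(x,w)=\tau(x,w)-\int\tau(x',w)\,dx'.
$$
For a distribution $\nu$ on $\mathcal W$, the importance measures of Shin et al. (2024) are $\psi_j=1-\phi_j/\phi$, where
$$
\phi=\int\operatorname{Var}\{\tau(X,w)\}\,d\nu(w),\qquad \phi_j=\int\operatorname{Var}\big[\mathbb E\{\tau(X,w)\mid X_{-j}\}\big]\,d\nu(w).
$$
They depend on $\tau$ only through $h$, which is therefore our target.

For $k\ge1$, let $\mathcal H$ be the space of sums $\sum_{|S|\le k}F_S(x_S)$ with square-integrable terms. It is closed, by the Hoeffding decomposition. Let $\mathcal H^0$ be its subspace of functions with integral zero.

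**Assumption 2** (Interactions of order $k$). For every $w\in\mathcal W$, $\tau(\cdot,w)\in\mathcal H$.

The case $k=1$ is the assumption of Shin et al. (2024). Interactions among the exposures are unrestricted, as is the baseline outcome.

### 2.2 Confounding through an Index

Let $m:\mathcal X\to\mathbb R^r$ be known or determined by the law of $(X,W)$. We replace unconfoundedness by the following.

**Assumption 3** (Index confounding). There are measurable functions $f$ and $\kappa$ such that, for every $w\in\mathcal W$,
$$
\mu(x,w)=f(x)+\tau(x,w)+\kappa\{w,m(x)\}.\tag{1}
$$

Equivalently, the bias of the contrast $\mu(x,w)-\mu(x,w_0)$ depends on $x$ only through $m(x)$. Unconfoundedness gives $\kappa=0$. We do not restrict the size or shape of $\kappa$.

To see where (1) comes from, let $U$ be an unmeasured variable of any dimension, independent of $X$, and suppose that
$$
W=\omega\{m(X),U\},\qquad Y(w)=t(X,w)+u(w,U)\tag{2}
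$$
for arbitrary functions $\omega,t,u$. Then $U$ is independent of $X$ given $\{W,m(X)\}$, which gives (1). Thus $U$ may drive every exposure and may itself modify the effect. Every covariate may affect the outcome directly.

Model (2) includes the location model $W=m(X)+V$ with $V$ a function of $U$, where $m(x)$ can be taken to be $\mathbb E(W\mid X=x)$. It also includes linear factor confounding, and the separable form of the selection model of Heckman and Vytlacil (2005), where $m$ is the propensity score. In general, $m$ plays the role of the parameter of the propensity function of Imai and van Dyk (2004).

## 3. Identification Issues

Let $\mathcal G(m)$ be the closed space of square-integrable functions of the form $\rho\circ m$, and put
$$
\mathcal N(m)=\mathcal H\cap\mathcal G(m).
$$
The following observation is the analogue of the identification criterion of Newey et al. (1999).

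**Proposition 1.** *Under Assumptions 1–3, the identified set for $\tau(\cdot,w)$, $w\ne w_0$, is exactly $\tau(\cdot,w)+\mathcal N(m)$.*

*Proof.* Two models with the same observed law have the same contrast $\mu(\cdot,w)-\mu(\cdot,w_0)$. Their effects therefore differ by a function in both $\mathcal H$ and $\mathcal G(m)$.

Conversely, take $F=\rho\circ m\in\mathcal N(m)$ and a bounded continuous $c$ with $c(w_0)=0$ and $c(w)=1$. The potential outcomes $Y(v)+\{c(v)-c(W)\}F(X)$ give the same observed data. They satisfy the assumptions with $\tau+cF$ and $\kappa-c\rho$ in place of $\tau$ and $\kappa$. ∎

Since $\mathcal N(m)$ contains the constants, the average effect can take any value. The heterogeneity is point identified exactly when $\mathcal N(m)$ contains nothing else. The difficulty is to understand this intersection of two infinite-dimensional spaces.

### 3.1 Identification up to Finitely Many Parameters

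**Condition R.** The index belongs to $C^s(\mathcal X;\mathbb R^r)$ for an integer $s\ge k+2$. For every $x\in\mathcal X$ and every set $S$ of $k$ covariates, the vectors $\{\partial_jm(x):j\notin S\}$ span $\mathbb R^r$.

In words, the index can still move in every direction when any $k$ covariates are held fixed. The condition requires $p\ge r+k$, and it then holds for almost every linear index. It is open in $C^s$ and does not involve the outcome.

**Theorem 1.** *Under Condition R, $\mathcal N(m)\subset C^{s-1}(\mathcal X)$ and*
$$
\dim\mathcal N(m)\le\binom{r+k}{k}.
$$
*Equality holds if $m$ is additive in the covariates, and $\mathcal N(m)$ then consists of the polynomials of degree at most $k$ in $m$. If $m$ is linear of rank $r$ and violates Condition R, then $\mathcal N(m)$ is infinite dimensional.*

Write $d=\binom{r+k}{k}-1$. The theorem gives at most $d$ smooth functions $F_i$, determined by $m$, such that all heterogeneity functions compatible with the data have the form
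$$
h(x,w)+\sum_i c_i(w)F_i(x).
$$
A sensitivity analysis over the coefficients $c_i(w)$ is therefore exhaustive, and $\phi$ and $\phi_j$ are quadratic in them. For additive heterogeneity $d=r$. This is the ambiguity already present when both the index and the bias are linear, so passing to arbitrary nonlinear confounding does not increase its dimension.

The upper bound on the identified set uses (1) only at $w$ and $w_0$, so the index may depend on this pair. For example, replace the first equation of (2) by an arbitrary equation for a scalar exposure that is strictly increasing in one continuous unobservable, as in Imbens and Newey (2009). The bound then applies to $m(x)=(\Pr(W\le w\mid x),\Pr(W\le w_0\mid x))$ whenever this index satisfies Condition R.

### 3.2 Point Identification

The remaining ambiguity is exceptional. The next result does not require Condition R. Recall that a residual set contains a countable intersection of dense open sets.

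**Theorem 2.** *Suppose $r<p$ and $k<p$. For every $m$ in a residual subset of $C^\infty(\mathcal X;\mathbb R^r)$, each continuously differentiable member of $\mathcal N(m)$ is constant. Hence, among effects that are continuously differentiable in $x$, the function $h$ is point identified, and so are $\phi$, $\phi_j$ and, when $\phi>0$, $\psi_j$.*

Thus, for a generic index, it suffices to exclude the single interaction among all $p$ covariates. Neither inequality can be dropped. If $k=p$, then $\mathcal N(m)=\mathcal G(m)$. If $r\ge p$, then $\mathcal N(m)=\mathcal H$ on the nonempty open set of embeddings.

Nonlinearity of the index is not enough by itself. Take $p=2$ and $r=k=1$. The index $x_1+x_2+x_1x_2$ leaves one free parameter, because $\log(1+m)$ is additive. The index $x_1+x_2+x_1^2x_2$ leaves none. Indeed, evaluating $\partial_1\partial_2(\rho\circ m)=0$ at $(0,z)$ and $(z,0)$ gives $\rho'(z)=0$ for $0<z<1$, and the proof of Theorem 1 then shows that $\rho$ is constant.

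Sparsity gives point identification even for a linear index.

**Corollary 1.** *Suppose Assumptions 1 and 3 hold, each $\tau(\cdot,w)$ is square integrable and depends on an unknown set of at most $\ell$ covariates, and Condition R holds with $k=2\ell$. Then $h$ is point identified.*

For a linear index in general position the requirement is $2\ell\le p-r$. It resembles the majority rule for invalid instruments (Kang et al., 2016), although here every covariate may affect the outcome.

### 3.3 Strength of Identification

Generic identification would be of little use if it were always unstable. Let $\Pi_m$ be the orthogonal projection onto $\mathcal G(m)$, and define
$$
\lambda_i(m)=\inf_{\substack{\mathcal V\subset\mathcal H^0\\ \dim\mathcal V=i}}\ \max_{F\in\mathcal V,\ \|F\|=1}\|F-\Pi_mF\|,\qquad\lambda(m)=\lambda_1(m).
$$
Then $1-\lambda(m)^2$ is the squared maximal correlation between functions in $\mathcal H$ and functions of the index, under the uniform law. From now on, $\mathcal M$ denotes a compact subset of $C^s$ whose members satisfy Condition R.

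**Theorem 3.**

*(a) We have $\inf_{m\in\mathcal M}\lambda_{d+1}(m)>0$.*

*(b) Under Condition R, $\mathcal N(m)$ consists of the constants if and only if $\lambda(m)>0$. In that case $\lambda$ is bounded away from zero on a $C^s$ neighborhood of $m$.*

*(c) The indices with $\lambda(m)>0$ form a dense open subset of those satisfying Condition R.*

So at most $d$ directions can be weakly identified, uniformly over $\mathcal M$. Inversion in all other directions is bounded in $L^2$, with no loss of derivatives.

## 4. Minimax Rates

We now take $\mathcal W=[0,1]^q$; exposures may fall outside this set. Fix $\alpha>0$ and $L\ge1$. In addition to Assumptions 1–3, we impose Condition A:

- (A1) On $\mathcal X\times\mathcal W$, the density $\pi$ of $(X,W)$ lies between $1/L$ and $L$.
- (A2) The $\alpha$-Hölder norm of $\tau$ on $\mathcal X\times\mathcal W$ is at most $L$. Also $|f|\le L$, $|\kappa|\le L$ and $\operatorname{Var}(Y\mid X,W)\le1$.
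- (A3) $m\in\mathcal M$, with $s\ge\max(k+2,\alpha+1)$.

No smoothness in $x$ is required of the baseline or the bias. Constants depend only on $p,q,r,k,\alpha,L$ and $\mathcal M$.

Let $\mathcal P(m,\pi)$ be the class of such models with a given index and a given law of $(X,W)$. The minimax risk is
$$
\mathcal R_n(m,\pi)=\inf_{\hat h}\ \sup_{P\in\mathcal P(m,\pi)}\ \sup_{w\in\mathcal W}\ \mathbb E_P\|\hat h(\cdot,w)-h(\cdot,w)\|^2 .
$$

**Theorem 4.** *Uniformly over $n\ge1$, $m\in\mathcal M$ and $\pi$ satisfying (A1),*
$$
\mathcal R_n(m,\pi)\asymp n^{-2\alpha/(2\alpha+k+q)}+\{1+n\lambda(m)^2\}^{-2\alpha/(2\alpha+q)}.
$$

The first term is the minimax risk when one knows that there is no confounding. The second is the full price of confounding. It is the risk of estimating a function of the exposures alone from $n\lambda(m)^2$ observations. Confounding leaves the rate unchanged exactly when $\lambda(m)^2\gtrsim n^{-k/(2\alpha+k+q)}$.

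In practice the design and the index are estimated. Suppose an independent sample gives $\hat m\in\mathcal M$, $\hat\pi\in[1/L,L]$ and $\hat\mu\in[-3L,3L]$. Define
$$
\zeta(x,w)=(\mu-\hat\mu)\Big(\frac{\pi}{\hat\pi}-1\Big)(x,w)+\kappa\{w,m(x)\}-\kappa\{w,\hat m(x)\},\qquad\Delta=\sup_{w\in\mathcal W}\|\zeta(\cdot,w)\|.
$$

**Theorem 5.** *Let $\hat\lambda=\lambda(\hat m)$. Conditionally on the preliminary estimates, the estimator of Appendix D satisfies*
$$
\sup_w\mathbb E\|\hat h(\cdot,w)-h(\cdot,w)\|^2\lesssim n^{-2\alpha/(2\alpha+k+q)}+(1+n\hat\lambda^2)^{-2\alpha/(2\alpha+q)}+\min(1,\Delta^2/\hat\lambda^2),
$$
*where the minimum is read as one if $\hat\lambda=0$. Moreover, there is a space $\mathcal E$ of dimension at most $d$, computed from $\hat m$, such that for every value of $\hat\lambda$,*
$$
\sup_w\mathbb E\operatorname{dist}\{\hat h(\cdot,w)-h(\cdot,w),\mathcal E\}^2\lesssim n^{-2\alpha/(2\alpha+k+q)}+\Delta^2 .
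$$

If $\kappa$ is uniformly Lipschitz in the index, then $\Delta\lesssim\|\hat\mu-\mu\|_\infty\|\hat\pi-\pi\|_\infty+\|\hat m-m\|$. Suppose this bound is $O_P(n^{-\alpha/(2\alpha+k+q)})$ and $\lambda(m)>0$. Compactness of $\mathcal M$ turns $L^2$ convergence of $\hat m$ into $C^s$ convergence. Theorem 3(b) then bounds $\hat\lambda$ below with probability tending to one, and the unconfounded rate is attained.

These bounds transfer to the importance measures for a given covariate law and a given $\nu$. Both $\phi^{1/2}$ and $(\phi-\phi_j)^{1/2}$ are seminorms of $h$, dominated by a multiple of $\{\int\|h(\cdot,w)\|^2d\nu\}^{1/2}$. The plug-in estimator of $\psi_j$ therefore has mean squared error at most a constant times the risk of $\hat h$, divided by $\phi$.

## 5. Discussion

Under index confounding, effect modification can be learned in settings where the average effect cannot. The Medicare study of Shin et al. (2024) has twelve covariates and seven exposures. With a location model for the exposures, the requirement $p\ge r+k$ allows interactions up to order five. If Condition R holds, their additive heterogeneity is identified up to at most seven parameters per exposure contrast, and generically with none left over. We have not examined Condition R or $\lambda(m)$ in those data.

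The main limitation is Assumption 3. It excludes a confounder whose effect on the outcome varies freely with a covariate, since this cannot be distinguished from modification by that covariate. If such variation is suspected for a few covariates, the identification results can be applied to the others with those few held fixed. The same device handles discrete covariates.

Three questions remain. Theorem 2 gives identification when $\max(r,k)<p<r+k$, but we have no stability bound in that range. The lower bound of Theorem 4 remains valid with an unknown design, but we match it there only when $\Delta$ is small enough. Finally, we do not claim that the plug-in rate for the scalar $\psi_j$ is optimal.

## Appendix A. Proof of Theorem 1 and Corollary 1

We first show that a function in $\mathcal H$ that is close to a function of the index is close to a smooth function. The proof averages once over level sets of $m$ and once over coordinates.

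Let $\mathcal X^\circ$ be the open cube. For bounded $\chi$ and integrable $G$, write $M_\chi G$ for the density of the image of the measure $\chi G\,dx$ under $m$. Constants in the next two lemmas are uniform over $m\in\mathcal M$.

**Lemma A.1.** *These densities exist, and $M_11\le C$. For nonnegative $\chi\in C_c^\infty(\mathcal X^\circ)$:*

*(a) $\|M_\chi G\|_{C^{s-1}(\mathbb R^r)}\le C_\chi\|G\|$ for $G\in\mathcal H$.*

*(b) $M_\chi1>0$ on $m(\{\chi>0\})$.*

*(c) If $m_n\to m$ in $\mathcal M$ and $G_n\to G$ in $\mathcal H$, the corresponding densities $M_\chi G_n$ converge uniformly to $M_\chi G$.*

*Proof.* Fix $S$ with $|S|=k$ and a point of $\mathcal X$. By Condition R, there is a set $I\subset S^c$ of size $r$ for which $\partial_Im$ is invertible at that point. On a small box around it, $\partial_Im$ is close to a fixed invertible matrix. Hence $\Phi(x)=(m(x),x_{-I})$ is injective there, with Jacobian bounded below and an inverse bounded in $C^s$.

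The same box and bounds serve all indices near $m$. Finitely many boxes cover $\mathcal X$, and finitely many such neighborhoods cover $\mathcal M$. A change of variables now gives existence of the densities and $M_11\le C$.

For (a), the Hoeffding decomposition reduces the claim to $G=G(x_S)$. A partition of unity reduces it to $\chi$ supported in one box. Since $S$ and $I$ are disjoint,
$$
M_\chi G(z)=\int G(y_S)\,\tilde\chi(z,y)\,dy,\qquad\tilde\chi=\big(\chi/|\det\partial_Im|\big)\circ\Phi^{-1}.
$$
Extended by zero, $\tilde\chi$ is compactly supported and bounded in $C^{s-1}$. Differentiation under the integral gives (a). The same formula with $G=1$ gives (b).

In (c), the densities are bounded in $C^1$, have support in a common compact set, and converge weakly. The Arzelà–Ascoli theorem gives uniform convergence. ∎

Define
$$
T_\chi G=\frac{M_\chi G}{M_\chi1}\circ m .
$$
Let $K\subset\mathcal X$ be compact, with $M_\chi1\ge c>0$ on $m(K)$. Then $T_\chi$ leaves every member of $\mathcal G(m)$ unchanged on $K$. The Cauchy–Schwarz inequality gives $(M_\chi G)^2\le M_\chi1\cdot M_\chi(G^2)$. Together with $M_11\le C$, this yields $\|T_\chi G\|_{L^2(K)}\le C\|G\|$. Applying these facts to $F-\Pi_mF$, we obtain
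$$
\|F-T_\chi F\|_{L^2(K)}\le C\|F-\Pi_mF\|,\tag{3}
$$
where $C$ depends on $c$ and $\chi$.

**Lemma A.2.** *For every $F\in\mathcal H$ there is $F'\in\mathcal H$ such that*
$$
\|F'\|_{C^{s-1}(\mathcal X)}\le C\|F\|,\qquad\|F-F'\|\le C\|F-\Pi_mF\|.
$$

*Proof.* Let $a_j$ average coordinate $j$ over $[1/3,2/3]$. These operators commute. Expanding the identity as $\prod_j\{(1-a_j)+a_j\}$, we see that the terms with more than $k$ factors $1-a_j$ annihilate $\mathcal H$. Therefore
$$
A=\sum_{|S|\le k}\ \prod_{j\in S}(1-a_j)\prod_{j\notin S}a_j
$$
is the identity on $\mathcal H$.

The operator $A$ is a linear combination of the averages $\prod_{j\notin S}a_j$ with $|S|\le k$. It thus uses only values on the compact set
$$
K=\bigcup_{|S|=k}[0,1]^S\times[1/3,2/3]^{S^c}.
$$
It maps $L^2(K)$ boundedly into $\mathcal H$. It also maps functions with $s-1$ bounded continuous derivatives near $K$ boundedly into $C^{s-1}(\mathcal X)$.

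We claim that $m(K)\subset m(\mathcal X^\circ)$. At a point $x$ of the piece of $K$ indexed by $S$, the coordinates $x_{S^c}$ are interior, and $m$ is a submersion in those coordinates. By the implicit function theorem, we can move $x_S$ into the interior and adjust $x_{S^c}$ to keep $m(x)$ fixed. This proves the claim.

The open sets $m\{(\delta,1-\delta)^p\}$ therefore cover the compact set $m(K)$, and one of them contains it. Choose $\chi$ equal to one on the corresponding cube. By Lemma A.1(b), $M_\chi1$ is bounded below on $m(K)$. By parts (a) and (c), the same $\chi$ works for all nearby indices in $\mathcal M$, so finitely many choices suffice.

Set $F'=AT_\chi F$. Lemma A.1(a) gives the first bound. The second follows from $F-F'=A(F-T_\chi F)$ and (3). ∎

The next lemma is a special case of a known link between products of linear forms and the minimum distance of a code (Tohăneanu, 2010).

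**Lemma A.3.** *Suppose $v_1,\dots,v_p\in\mathbb R^r$ still span $\mathbb R^r$ after any $k$ of them are removed. For $l\le k+1$, the products $\prod_{j\in J}(v_j\cdot\xi)$ over sets $J$ of size $l$ span the homogeneous polynomials of degree $l$ in $\xi$.*

*Proof.* The case $l=0$ is trivial. By induction, the polynomials of degree $l$ are spanned by $(v\cdot\xi)\prod_{j\in J}(v_j\cdot\xi)$ with $|J|=l-1\le k$ and $v\in\mathbb R^r$. Write $v$ as a combination of the $v_j$ with $j\notin J$. ∎

*Proof of Theorem 1.* Let $F=\rho\circ m\in\mathcal N(m)$. Lemma A.2, with $\mathcal M=\{m\}$, gives $F\in C^{s-1}(\mathcal X)$. Wherever $M_\chi1>0$, we have $\rho=M_\chi F/M_\chi1$ almost everywhere. By Lemma A.1, $\rho$ thus has a $C^{k+1}$ version on the open set $m(\mathcal X^\circ)$, and $F=\rho\circ m$ throughout $\mathcal X^\circ$.

For a set $J$ of $k+1$ distinct coordinates, $\partial_JF=0$, because each component of $F$ is free of some coordinate in $J$. The chain rule gives
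$$
D^{k+1}\rho\{m(x)\}\big[\partial_jm(x):j\in J\big]=-\sum_{1\le|\gamma|\le k}c_{J,\gamma}(x)\,\partial^\gamma\rho\{m(x)\},
$$
with coefficients that are continuous on $\mathcal X$. By Lemma A.3, the left sides determine the symmetric tensor $D^{k+1}\rho\{m(x)\}$. By continuity and compactness of $\mathcal X$, the inverse map is bounded uniformly in $x$.

It follows that the vector
$$
u(x)=\big(\partial^\gamma\rho\{m(x)\}\big)_{|\gamma|\le k}
$$
satisfies $|\nabla u|\le C|u|$ on $\mathcal X^\circ$. If $u$ vanishes at one point $x^*$, Grönwall's inequality along segments shows that it vanishes everywhere, so $F=0$. The linear map $F\mapsto u(x^*)$ is therefore injective, and its target has dimension $\binom{r+k}{k}$.

If $m$ is additive, every polynomial of degree at most $k$ in $m$ belongs to $\mathcal H$. Distinct polynomials give distinct functions because $m(\mathcal X^\circ)$ is open, so equality holds.

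Finally, suppose a linear $m$ of rank $r$ violates Condition R. Then some nonconstant function $c^\top m(x)$ involves at most $k$ covariates. All its bounded measurable transforms belong to $\mathcal N(m)$. ∎

*Proof of Corollary 1.* Two candidate effects differ by some $\rho\circ m$ that depends on a set $S$ of at most $2\ell$ covariates. By the preceding proof with $k=2\ell$, $\rho$ is differentiable. For $j\notin S$ we have $\nabla\rho\cdot\partial_jm=0$. These vectors $\partial_jm$ span $\mathbb R^r$, so the difference is constant. ∎

## Appendix B. Proof of Theorem 2

For smooth $\rho$, the chain rule reads $\partial_1\cdots\partial_p(\rho\circ m)(x)=\{P_x(\partial)\rho\}\{m(x)\}$, where
$$
P_x(\xi)=\sum_{\{J_1,\dots,J_l\}}\ \prod_{i=1}^l\xi\cdot\partial_{J_i}m(x)
$$
and the sum runs over partitions of $\{1,\dots,p\}$. This polynomial lies in the space of polynomials of degree at most $p$ with no constant term. Let $N$ be the dimension of that space.

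For an open ball $O\subset\mathcal X^\circ$, let $\mathcal U_O$ be the set of smooth indices for which there are points $x^1,\dots,x^N\in O$ such that:

1. the values $m(x^i)$ all equal one point $z^*$;
2. the Jacobian of $m$ has rank $r$ at each $x^i$;
3. the polynomials $P_{x^1},\dots,P_{x^N}$ are linearly independent.

*The set $\mathcal U_O$ is open.* Under a small perturbation of $m$, the implicit function theorem gives nearby points with image $z^*$. Properties 2 and 3 persist by continuity.

*The set $\mathcal U_O$ is dense.* Adding a small linear map makes the rank equal to $r$ at some point of $O$. The level set through that point has dimension $p-r\ge1$. It therefore contains $N$ distinct points of $O$ with properties 1 and 2.

Now add polynomials multiplied by disjoint cutoff functions around these points. In this way we can vary all the vectors $\partial_Jm(x^i)$, $J\ne\emptyset$, independently, while keeping $m(x^i)$ fixed. The determinant of the coefficients of the $P_{x^i}$ is a polynomial in these vectors.

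This determinant is not identically zero, because each $P_{x^i}$ can be made equal to any monomial $\xi_{i_1}\cdots\xi_{i_l}$ with $1\le l\le p$. To do so, choose a partition into $l$ blocks, assign the corresponding coordinate vectors to those blocks, and assign zero to every other $J$. Hence arbitrarily small perturbations achieve property 3, and they preserve property 2.

*Consequence for $\mathcal N(m)$.* Let $m\in\mathcal U_O$, and let $F=\rho\circ m\in\mathcal N(m)$ be continuously differentiable. Near each $x^i$, take product coordinates $(z,y)$ with $z=m(x)$. Continuity of $F$ gives a continuous version of $\rho$ near $z^*$.

Since $k<p$, we have $\partial_1\cdots\partial_pF=0$ as a distribution. Mollify $\rho$, apply the chain rule, and pass to the limit. After integration against a smooth probability density in $y$, this gives
$$
\sum_{1\le|\gamma|\le p}c_{i\gamma}(z)\,\partial^\gamma\rho(z)=0,\qquad i=1,\dots,N,
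$$
as distributions near $z^*$. Here the smooth function $c_{i\gamma}(z)$ is the average over $y$ of the coefficient of $\xi^\gamma$ in $P_x$.

If each density is concentrated near the $y$-coordinate of $x^i$, property 3 makes the matrix $(c_{i\gamma})$ invertible near $z^*$. Thus $\nabla\rho=0$ near $z^*$, and $\nabla F$ vanishes at a point of $O$.

Intersect the sets $\mathcal U_O$ over all balls with rational center and radius. For $m$ in this residual set, $\nabla F$ vanishes on a dense set, so $F$ is constant. The identification statement follows from Proposition 1. ∎

## Appendix C. Proof of Theorem 3

**Lemma C.1.** *If $m_n\to m$ in $\mathcal M$ and $\lambda_i(m_n)\to0$, then $\mathcal N(m)\cap\mathcal H^0$ has dimension at least $i$.*

*Proof.* Choose orthonormal $F_{n1},\dots,F_{ni}\in\mathcal H^0$ whose distances to $\mathcal G(m_n)$ tend to zero. By Lemma A.2, they are within $o(1)$ of a bounded subset of $C^1(\mathcal X)$. Along a subsequence, they converge in $L^2$ to orthonormal members of $\mathcal H^0$. Let $F_n\to F$ be one of these $i$ sequences. We must show that $F\in\mathcal G(m)$.

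Take a closed cube $K\subset\mathcal X^\circ$, and take $\chi=1$ on $K$. By Lemma A.1, for large $n$ the denominators in $T_\chi$ are uniformly bounded below on $K$. The same lemma shows that $T_\chi F_n$, formed with $m_n$, converges uniformly on $K$ to $T_\chi F$, formed with $m$. Inequality (3) then gives $F=T_\chi F$ on $K$.

Thus $F=\rho_K\circ m$ on $K$, with $\rho_K$ continuous on $m(K)$. By continuity, these functions extend one another as $K$ increases to $\mathcal X^\circ$. Hence $F\in\mathcal G(m)$. ∎

If (a) failed, compactness and Lemma C.1 would give an index with $\dim\mathcal N(m)\ge d+2$, counting the constants. This contradicts Theorem 1.

For (b), a nonconstant member of $\mathcal N(m)$ clearly forces $\lambda(m)=0$. Conversely, suppose $m_n\to m$ in $C^s$ and $\lambda(m_n)\to0$, where $m_n=m$ is allowed. A tail of the sequence, together with $m$, is a compact family satisfying Condition R. Lemma C.1 then gives a nonconstant member of $\mathcal N(m)$.

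In (c), openness follows from (b). Condition R implies $r<p$ and $k<p$, and it makes every member of $\mathcal N(m)$ continuously differentiable. Density therefore follows from Theorem 2, Baire's theorem and the density of $C^\infty$ in $C^s$. ∎

## Appendix D. Proofs of Theorems 4 and 5

### D.1 The estimator

Let $Q$ be the orthogonal projection onto $\mathcal H^0$. On that space, define the self-adjoint operator $B=Q(1-\Pi_{\hat m})$. It satisfies $\langle F,BF\rangle=\|F-\Pi_{\hat m}F\|^2$.

Put $c_0=\inf_{\mathcal M}\lambda_{d+1}$, which is positive by Theorem 3. Let $\mathcal E$ be the spectral subspace of $B$ for $[0,c_0^2)$. By the definition of $\lambda_{d+1}$, its dimension is at most $d$. It has an orthonormal basis of eigenfunctions $e_i$, with eigenvalues $\sigma_i^2\ge\hat\lambda^2$.

Suppose that $e\in\mathcal H^0$ is orthogonal to $\mathcal E$, or that $e=e_i$ with $\sigma_i>0$. Set $g_e=(1-\Pi_{\hat m})B^{-1}e$. Then
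$$
g_e\perp\mathcal G(\hat m),\qquad\langle g_e,F\rangle=\langle e,F\rangle\ \ (F\in\mathcal H^0),\qquad\|g_e\|^2=\langle e,B^{-1}e\rangle.\tag{4}
$$
In particular, $e\mapsto g_e$ has norm at most $1/c_0$ on the orthogonal complement of $\mathcal E$, and $\|g_{e_i}\|=1/\sigma_i$.

Fix $w\in\mathcal W$ and a bandwidth $b\in(0,1]$. Take the kernels that reproduce polynomials of degree below $\alpha$ at $w$ and at $w_0$, on subcubes of $\mathcal W$ of side $b$ containing these points. Their difference $K_b$, extended by zero, satisfies $\int K_b=0$, $\int|K_b|\le C$ and $\int K_b^2\le Cb^{-q}$. Since $h(\cdot,w_0)=0$, Taylor's theorem shows that $h_b=\int K_b(v)h(\cdot,v)\,dv$ satisfies $\|h_b-h(\cdot,w)\|\le Cb^\alpha$.

We estimate $\langle e,h(\cdot,w)\rangle$ by the augmented inverse weighting estimator
$$
\hat\theta(e,b)=\iint g_e(x)K_b(v)\hat\mu(x,v)\,dx\,dv+\frac1n\sum_{l=1}^ng_e(X_l)K_b(W_l)\frac{Y_l-\hat\mu(X_l,W_l)}{\hat\pi(X_l,W_l)}.
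$$

Let $J=\lceil n^{1/(2\alpha+k+q)}\rceil$. Let $\mathcal S_J\subset\mathcal H^0$ consist of the centered sums of piecewise polynomials in $k$ coordinates, with mesh $1/J$ and degree below $\alpha$. Its dimension is at most $CJ^k$. The Hoeffding components of $h(\cdot,w)$ are $\alpha$-Hölder, so $h(\cdot,w)$ lies within $CJ^{-\alpha}$ of $\mathcal S_J$. Project $\mathcal S_J$ onto the orthogonal complement of $\mathcal E$, and let $\{v_a\}$ be an orthonormal basis of the image. Our estimator is
$$
\hat h(\cdot,w)=\sum_a\hat\theta(v_a,1/J)\,v_a+\sum_i\tilde\theta_i\,e_i .
$$
Here $\tilde\theta_i=0$ if $n\sigma_i^2<1$. Otherwise $\tilde\theta_i$ is $\hat\theta(e_i,b_i)$ truncated to $[-L,L]$, with $b_i=(n\sigma_i^2)^{-1/(2\alpha+q)}$.

### D.2 Upper bounds

By (1), the mean of $\hat\theta(e,b)$ is the integral of $g_e(x)K_b(v)$ against
$$
f(x)+\tau(x,v)+\kappa\{v,\hat m(x)\}+\zeta(x,v).
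$$
The baseline term vanishes because $\int K_b=0$. The bias term and the average effect vanish by (4). With $\zeta_b=\int K_b(v)\zeta(\cdot,v)\,dv$, we obtain
$$
\mathbb E\,\hat\theta(e,b)=\langle e,h_b\rangle+\langle g_e,\zeta_b\rangle,\qquad\operatorname{Var}\hat\theta(e,b)\le\frac{C\|g_e\|^2}{nb^q},\qquad\|\zeta_b\|\le C\Delta.
$$

Consider first the component orthogonal to $\mathcal E$. The squared approximation error is at most $CJ^{-2\alpha}$. By Bessel's inequality and the norm bound on $e\mapsto g_e$, the squared biases sum to at most $C(J^{-2\alpha}+\Delta^2)$. The variances sum to at most $CJ^{k+q}/n$. This proves the second bound of Theorem 5.

Next consider $e_i$. Its true coefficient lies in $[-L,L]$, so the squared error is at most $4L^2$. If $n\sigma_i^2\ge1$, the mean squared error is also at most
$$
C\{b_i^{2\alpha}+(n\sigma_i^2b_i^q)^{-1}+\Delta^2/\sigma_i^2\}.
$$
In either case it is bounded by a constant times
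$$
(1+n\hat\lambda^2)^{-2\alpha/(2\alpha+q)}+\min(1,\Delta^2/\hat\lambda^2).
$$
There are at most $d$ such coefficients. Since $\Delta\le C$ and $\hat\lambda\le1$, the earlier term $\Delta^2$ is absorbed by the minimum. This proves Theorem 5.

Taking $\hat m=m$, $\hat\pi=\pi$ and $\hat\mu=0$ gives $\Delta=0$, and hence the upper bound of Theorem 4. If $\kappa=0$ is known, the same proof with $g_e=e$ and $\mathcal E=\{0\}$ gives the first term alone.

### D.3 Lower bounds

Take $f=0$ and standard normal errors, with $\mu=0$ outside $\mathcal X\times\mathcal W$. Each choice of $(\tau,\kappa)$ below is realized by the potential outcomes $Y(w)=Y+\tau(X,w)-\tau(X,W)$, where $\tau$ is extended by zero. Let $\varepsilon>0$ be a small constant.

*First term.* Put $\kappa=0$. Let $\tau$ be a signed sum of disjoint smooth bumps in $(x_1,\dots,x_k,w)$, with width of order $1/J$ and height $\varepsilon J^{-\alpha}$. Use a number of bumps of order $J^{k+q}$. Choose each to integrate to zero in $x_1$ and to vanish at $w_0$, so that $h=\tau$.

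These models satisfy (A2). Changing one sign gives Kullback–Leibler divergence at most $Cn\varepsilon^2J^{-2\alpha-k-q}\le C\varepsilon^2$. Assouad's lemma (Tsybakov, 2009, Chapter 2) bounds the risk integrated over $w$ below by a multiple of $J^{-2\alpha}$. The supremum over $w$ is at least as large.

*Second term.* Write $\lambda=\lambda(m)$. If $\lambda$ exceeds a fixed small constant, the second term is dominated by the first. Otherwise choose a unit vector $F\in\mathcal H^0$ with $\|F-\Pi_mF\|\le2\lambda$. When $\lambda=0$, such a vector exists by Theorem 3(b). Lemma A.2 gives $F'\in\mathcal H$ with
$$
\|F'\|_{C^{s-1}}\le C,\qquad\Big\|F'-\int F'\Big\|\ge\tfrac12,\qquad\|F'-\Pi_mF'\|\le C\lambda .
$$
Write $\Pi_mF'=\rho\circ m$. As a conditional expectation of a bounded function, it satisfies $|\rho|\le C$.

Choose $w_1\in\mathcal W$ with $|w_1-w_0|_\infty\ge1/2$. Let $\eta$ be smooth and supported in $[-1/4,1/4]^q$, with $\eta(0)=1$. Put $b=(1+n\lambda^2)^{-1/(2\alpha+q)}$, and compare $\tau=\kappa=0$ with
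$$
\tau(x,w)=\varepsilon b^\alpha\eta\Big(\frac{w-w_1}{b}\Big)F'(x),\qquad\kappa(w,z)=-\varepsilon b^\alpha\eta\Big(\frac{w-w_1}{b}\Big)\rho(z).
$$
Since $s-1\ge\alpha$, both models satisfy (A2) for small $\varepsilon$. Their Kullback–Leibler divergence is at most $Cn\varepsilon^2b^{2\alpha+q}\lambda^2\le C\varepsilon^2$. Their heterogeneity functions at $w_1$ differ in norm by at least $\varepsilon b^\alpha/2$. Le Cam's two-point bound gives risk at least a constant times $b^{2\alpha}$, which completes the proof of Theorem 4. ∎
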